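# Stellar binaries in shift-symmetric scalar-tensor gravity: where the agreement with General Relativity ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stars carry no scalar charge in shift-symmetric Horndeski theories, so their binaries emit no dipole radiation at −1 post-Newtonian (PN) order. We determine how far this agreement with General Relativity extends. For nonspinning stars of any compactness, the dynamics, tensor waveform and energy flux are those of General Relativity through 5.5PN order, apart from the values of the tidal Love numbers. The first new term enters at 6PN order and depends only on the masses and the Gauss-Bonnet coupling. We compute it in closed form in the binding energy, the flux and the gravitational-wave phase. We also show that dipole emission does not vanish identically. It starts at 7PN order, and we obtain its coefficient.

## 1. Introduction

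Gravitational waves (GWs) from compact binaries test whether self-gravitating bodies fall and radiate as General Relativity (GR) predicts. If gravity includes a light scalar field, such bodies generically acquire scalar charges that depend on their structure. The strong equivalence principle then fails, and a binary with orbital velocity $v$ emits a dipole flux $Bv^{-2}$ times the GR flux. This is a −1PN effect, and pulsar timing gives $|B|\lesssim10^{-9}$ [1].

Shift-symmetric Horndeski theories escape this bound. In these theories the mass of a stationary star, at fixed baryon number and entropy, is independent of the ambient scalar field. Its charge therefore vanishes, and $B=0$ for stellar binaries [1,2]. The same was shown for scalar-Gauss-Bonnet gravity in Refs. [3,4]. This theorem removes the leading deviation from GR, but does not say what replaces it. Ref. [2] places the first deviations at 2PN order in the dynamics and 3PN order in the flux. Ref. [4] estimates 4PN effects for stars with a spin-induced scalar quadrupole.

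More is known in scalar-Gauss-Bonnet gravity. The exterior metric of a static star was found in Ref. [5]. The leading scalar waveform from the scattering of uncharged bodies was computed in Ref. [6] (see Ref. [3] for an earlier weak-field analysis). Conservative scattering is known through third post-Minkowskian order [7], which is the order of the potential derived below. Simulations of neutron-star binaries show quadrupolar scalar waves and almost no inspiral dephasing [8].

In this paper we find the exact PN order at which nonspinning stellar binaries depart from GR, for the whole class of theories in Ref. [1]. We use worldline effective field theory [9], in the way it was applied to higher-curvature gravity in Ref. [10]. The effacement argument follows the spirit of the one for GR [11]. We derive the two-body potential and the leading scalar wave independently, but claim no priority for these two ingredients. To our knowledge, the sharp effacement statement, the cancellation in the tensor quadrupole, the complete 6PN correction to the flux and phase, and the dipole coefficient are new.

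## 2. Effacement of the scalar field and residual emission

### 2.1 Setting and result

With $G=c=1$ and signature $(-+++)$, the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R+X+\chi\phi\,\mathcal G+\mathcal L_{\rm nl}\big]+S_m(g_{\mu\nu},\psi). \tag{1}
$$

Here $X=-\nabla_\mu\phi\nabla^\mu\phi/2$ and $\mathcal G$ is the Gauss-Bonnet invariant. The term $\mathcal L_{\rm nl}$ is the rest of the shift-symmetric Horndeski Lagrangian. As in Ref. [1], it is built from analytic functions $K=X+O(X^2)$ and $G_3,G_4,G_5=O(X)$. We use only that each of its terms is at least quadratic in $\phi$ and has at least four derivatives.

We make the following assumptions.

- The scalar tends to a constant at infinity, which we set to zero.
- The stars are horizonless, nonspinning and spherical in isolation. Their tidal response is adiabatic and invariant under parity and time reversal.
- The separation is much larger than the stars and any screening radius. As usual, the PN series is a formal expansion at fixed stars and couplings.

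Neither gravity nor the couplings need be weak inside the stars.

Let the stars have masses $m_A$ and harmonic-coordinate positions $\mathbf y_A$, with $\mathbf y_1-\mathbf y_2=r\mathbf n$. Define

$$
M=m_1+m_2,\qquad \eta=\frac{m_1m_2}{M^2},\qquad \Delta=\frac{m_1-m_2}{M},\qquad \zeta=\frac{\chi^2}{M^4}.
$$

A term is of $n$PN order if it is $O(v^{2n})$ relative to Newtonian dynamics or to the quadrupole formula. The symbol $\delta$ denotes the difference from a GR binary with the same masses and the same electric and magnetic quadrupolar Love numbers. We will prove three statements.

**(a)** *The dynamics, tensor waveform and energy flux show no such difference below 6PN order. At 6PN order, for any orbit, the Lagrangian and the tensor mass quadrupole change by*

$$
\delta L=\frac{32}{7}(4-\eta)\,\frac{\chi^2M^2m_1m_2}{r^7},\qquad \delta I_{ij}=0. \tag{2}
$$

*The only other effect at this order is the energy carried by a scalar wave. At distance $\mathcal R$ in the direction $\mathbf N$, this wave is*

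$$
\phi=\frac{8\chi m_1m_2}{\mathcal R}\,\frac{d^2}{dt^2}\left[\frac{3+(\mathbf N\cdot\mathbf n)^2}{r}\right]. \tag{3}
$$

**(b)** *In the center-of-mass frame, the leading dipole part of the scalar wave is $\mathbf N\cdot\dot{\mathbf D}/\mathcal R$, with*

$$
\mathbf D=16\chi m_1m_2\Delta\left[\frac35\,\ddot{\mathbf n}+2\frac{d}{dt}\Big(\frac{\dot r}{r}\,\mathbf n\Big)+\frac{M}{r^3}\,\mathbf n\right]. \tag{4}
$$

**(c)** *For circular orbits of angular frequency $\Omega$, let $v=(M\Omega)^{1/3}$. The leading GR energy, flux and Fourier phase are $E_N=-\eta Mv^2/2$, $F_N=32\eta^2v^{10}/5$ and $\Psi_N=3/(128\eta v^5)$. Their leading corrections are*

$$
\frac{\delta E}{E_N}=-\frac{704}{21}(4-\eta)\,\zeta v^{12},\qquad
\frac{\delta F}{F_N}=\frac{32}{3}(17-4\eta)\,\zeta v^{12}, \tag{5}
$$

$$
\delta\Psi=-\frac{5}{14\eta}\,(105-26\eta)\,\zeta v^{7}, \tag{6}
$$

*and the leading dipole flux is*

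$$
\frac{F_{\rm dip}}{F_N}=\frac{8}{15}\,\Delta^2\zeta v^{14}. \tag{7}
$$

We add three remarks. *(I)* The coefficients do not depend on the equation of state or on $\mathcal L_{\rm nl}$. *(II)* For $\chi\ne0$ the orders are sharp: Eqs. (5) and (6) never vanish, and Eq. (7) vanishes only for equal masses. *(III)* Expanding Eq. (32a) of Ref. [5] at large $r$ gives $\delta g_{tt}=(256/7)\chi^2m_1^3/r^7$, which agrees with Eq. (2) for $m_2\ll m_1$.

### 2.2 Which terms can appear

Each star is described by a worldline action. Field redefinitions remove operators containing the Ricci tensor, $\Box\phi$ or the acceleration [9,12,13]. The remaining operators are built from the following rest-frame quantities and their time derivatives:

- the electric and magnetic tidal tensors $\mathcal E_L$ and $\mathcal B_L$, with $\ell\ge2$;
- the gradients $\nabla_{\langle L\rangle}\phi$, with $\ell\ge1$;
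- the scalar $\dot\phi$.

Here $L$ is a set of $\ell$ indices, and angular brackets denote the symmetric trace-free part.

The undifferentiated scalar cannot appear. A constant shift maps any stellar solution to one with the same metric, baryon number and entropy, so neither the mass [1,2] nor any response coefficient depends on $\phi$. By rotational invariance, an operator linear in the quantities above is a total time derivative. Hence

$$
S_A=\int d\tau\Big[-m_A+c_E\,\mathcal E_{ij}\mathcal E^{ij}+c_B\,\mathcal B_{ij}\mathcal B^{ij}+c_1\nabla_i\phi\nabla^i\phi+c_2\dot\phi^2+c_3\,\mathcal E^{ij}\nabla_i\nabla_j\phi+\dots\Big]. \tag{8}
$$

The coefficients $c_E$ and $c_B$ are the Love numbers. Every operator linear in $\phi$ contains curvature and has at least four derivatives.

Each coupling has the dimension of a power of length, which we call its *weight*. A mass has weight 1, $\chi$ has weight 2, and the couplings in $\mathcal L_{\rm nl}$ have weight at least 2. A worldline operator with $j$ derivatives has weight $j+1$. Vertices from $R+X$ have weight 0.

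Consider a near-zone diagram of total weight $w$ with $k\ge0$ powers of velocity, where an acceleration counts as two. Dimensional analysis and $M/r\sim v^2$ give:

| Contribution to | Scaling | PN order |
|---|---|---|
| Lagrangian | $r^{1-w}v^k$ | $w-2+k/2$ |
| tensor mass quadrupole | $r^{3-w}v^k$ | $w-1+k/2$ |
| scalar multipole $\ell$ | $r^{\ell+1-w}v^k$ | flux at $2w+\ell+k-4$ |

Diagrams without scalar lines are those of GR. Through 6PN order they involve only $m_A$, $c_E$ and $c_B$, so they cancel in the differences $\delta$.

Now consider diagrams with scalar lines. Classical diagrams are trees once the worldlines are treated as sources. Call a vertex with exactly one scalar leg an *end*, and define its *branch* as the vertex together with everything attached through its graviton legs. There are two kinds of end:

- A Gauss-Bonnet vertex has at least two graviton legs, each leading to at least one mass. Its branch has weight at least 4.
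- A worldline end has weight at least 5 and at least one graviton leg. Its branch has weight at least 6.

An external graviton can replace one mass, lowering the bound by one. A connected tree of scalar lines has at least two ends, counting an external scalar leg as one, and their branches are disjoint. This has three consequences.

1. **Lagrangian.** We have $w\ge8$, which is 6PN order. Equality requires two Gauss-Bonnet vertices joined by a single scalar propagator, each attached directly to two masses.
2. **Tensor emission.** We have $w\ge7$, which is again 6PN order. Equality requires the same diagram with one mass replaced by the external graviton. Higher multipoles are corrected at no lower relative order, and are themselves suppressed.
3. **Scalar emission.** We have $w\ge4$. Diagrams with $w=4$ or $5$ contain one $\chi$ and two or three masses. All others have $w\ge6$ and a flux of at least 8PN order. They cannot affect the leading amplitudes found below.

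It remains to consider interactions in the wave zone. Tails multiply an amplitude by at least $M\Omega=v^3$. The Gauss-Bonnet vertex also converts tensor and scalar waves into each other. The largest such process is scattering off the total mass, with amplitude of order $\chi M\Omega^3$.

Applied to the GR quadrupole wave, this conversion gives $\mathcal R\phi\sim\chi\eta v^{11}/M$. Equations (3) and (4) instead give $\chi\eta v^8/M$ and $\chi\eta v^9/M$. The reverse conversion changes the tensor wave only at 7.5PN order. Wave-zone interactions are therefore negligible here.

### 2.3 The potential and the tensor quadrupole

Write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ in $\mathcal G=\frac14\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}R^{\alpha\beta}{}_{\mu\nu}R^{\gamma\delta}{}_{\rho\sigma}$. Antisymmetry of the generalized Kronecker delta gives

$$
\sqrt{-g}\,\mathcal G=\partial_\mu\partial_\nu\Theta^{\mu\nu}+O(h^3),\qquad
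\Theta^\mu{}_\alpha=\delta^{\mu\nu\rho\sigma}_{\alpha\beta\gamma\delta}\,h^\beta_\nu\,\partial_\rho\partial^\gamma h^\delta_\sigma . \tag{9}
$$

The static linear field is $h_{00}=2U$ and $h_{ij}=2U\delta_{ij}$. Here $U=U_1+U_2$, $U_A=m_A/r_A$ and $\mathbf x-\mathbf y_A=r_A\mathbf n_A$. For this field

$$
\Theta^{00}=-8U\nabla^2U,\qquad \Theta^{ij}=8U(\partial_{ij}U-\delta_{ij}\nabla^2U),\qquad \mathcal G=8\,b(U,U), \tag{10}
$$

where $b(f,g)=\partial_{ij}f\,\partial_{ij}g-\nabla^2f\,\nabla^2g$. Integration by parts shows that $\int f\,b(g,h)$ is symmetric in its three arguments.

We use dimensional regularization, so scaleless self-field terms vanish. None of the integrals below has a pole, and we write them directly in three dimensions.

Split $\mathcal G=\mathcal G_1+\mathcal G_2+\mathcal G_{12}$, with $\mathcal G_A=48m_A^2/r_A^6$ and $\mathcal G_{12}=16\,b(U_1,U_2)$. The identity

$$
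\mathcal G=4\nabla^2(\nabla U)^2-8\nabla\cdot(\nabla U\,\nabla^2U)
$$

solves the static equation $\nabla^2\phi=-\chi\mathcal G$ in closed form. The solution is $\phi=\phi_1+\phi_2+\phi_{12}$, with

$$
\phi_A=-\frac{4\chi m_A^2}{r_A^4},\qquad
\phi_{12}=-8\chi\big[\nabla U_1\cdot\nabla U_2-\mathbf g_1\cdot\nabla U_1-\mathbf g_2\cdot\nabla U_2\big], \tag{11}
$$

where $\mathbf g_1=\nabla U_2(\mathbf y_1)$ and $\mathbf g_2=\nabla U_1(\mathbf y_2)$.

Two integration rules suffice. For the first, let $f=r_1^p\,n_1^{\langle L\rangle}$, so that $\nabla^2f=(p-\ell)(p+\ell+1)f/r_1^2$. Since $U_2$ is a Green function,

$$
\int U_2\,\frac{f}{r_1^2}\,d^3x=-\frac{4\pi m_2\,f(\mathbf y_2)}{(p-\ell)(p+\ell+1)}. \tag{12}
$$

We also have $\int f\mathcal G_{12}=16\int U_2\,b(f,U_1)$ and $b(f,U_1)=m_1r_1^{-3}(3\partial_{r_1}^2-\nabla^2)f$. Applying Eq. (12) gives

$$
\int f\,\mathcal G_{12}\,d^3x=-\frac{64\pi m_1m_2}{r^3}\,c_{p\ell}\,f(\mathbf y_2),\qquad
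c_{p\ell}=\frac{3p(p-1)-(p-\ell)(p+\ell+1)}{(p-\ell-3)(p+\ell-2)}. \tag{13}
$$

We will need $c_{-4,0}=8/7$, $c_{-2,1}=1$ and $c_{-1,2}=2$.

For the second rule, note that a product of two derivatives of $U_A$ is a constant-coefficient differential operator acting on $r_A^{-2}$. This holds because its terms have the form $n_A^{\langle L\rangle}r_A^{-2-\ell-2s}$ with integer $s\ge0$, and each is proportional to $\partial_{\langle L\rangle}\nabla^{2s}r_A^{-2}$. Moreover, $\int r_1^{-2}r_2^{-2}d^3x=\pi^3/r$. A scalar integral of one such product for each body, with six derivatives in total, is thus proportional to $\nabla^6(1/r)=0$. In particular,

$$
\int\phi_1\mathcal G_2=\int\phi_2\mathcal G_1=\int(\nabla U_1\cdot\nabla U_2)\,\mathcal G_{12}=0. \tag{14}
$$

The weight-8 diagram is the on-shell value of the static scalar Lagrangian,

$$
\delta L=\frac1{16\pi}\int\Big[-\tfrac12(\nabla\phi)^2+\chi\phi\mathcal G\Big]d^3x=\frac{\chi}{32\pi}\int\phi\,\mathcal G\,d^3x. \tag{15}
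$$

Using Eqs. (13) and (14), with $\mathbf g_1\cdot\mathbf g_2=-m_1m_2/r^4$, we find

$$
\int\phi_1\mathcal G_{12}=\int\phi_{12}\mathcal G_1=\frac{2048\pi}{7}\frac{\chi m_1^3m_2}{r^7},\qquad
\int\phi_{12}\mathcal G_{12}=1024\pi\,\frac{\chi m_1^2m_2^2}{r^7}.
$$

Adding the terms with $1\leftrightarrow2$ in the first pair gives

$$
\delta L=\frac{\chi^2m_1m_2}{r^7}\Big[\frac{128}{7}(m_1^2+m_2^2)+32\,m_1m_2\Big],
$$

which is the first of Eqs. (2).

The mass quadrupole is defined by the coupling $-\frac12\mathcal E_{ij}I^{ij}$ to a long-wavelength vacuum field [9]. Adding $-\frac12\mathcal E_{ij}x^ix^j$ to $U$ changes $\mathcal G$ by $-16\,\mathcal E_{ij}\partial_{ij}U$. Equation (15) is quadratic in $\mathcal G$, so

$$
\delta I_{ij}=\frac{2\chi}{\pi}\int\phi\,\partial_{\langle ij\rangle}U\,d^3x. \tag{16}
$$

The external field enters only through its curvature, so this diagram does not shift the center of mass.

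The $m_A^3$ terms in Eq. (16) are scaleless, and there are two terms proportional to $m_1^2m_2$. For the first, use $\partial_{\langle ij\rangle}r_1^{-4}=24\,n_1^{\langle ij\rangle}r_1^{-6}$ and Eq. (12):

$$
\int\phi_1\,\partial_{\langle ij\rangle}U_2=64\pi\chi\,m_1^2m_2\,\frac{n^{\langle ij\rangle}}{r^4}.
$$

For the second, write $\partial_{\langle ij\rangle}U_1=\nabla^2f$ with $f=-m_1n_1^{\langle ij\rangle}/(2r_1)$, and use Eq. (13):

$$
\int\phi_{12}\,\partial_{\langle ij\rangle}U_1=-\chi\int f\,\mathcal G_{12}=-64\pi\chi\,m_1^2m_2\,\frac{n^{\langle ij\rangle}}{r^4}.
$$

These cancel, as do the $m_1m_2^2$ terms. Hence $\delta I_{ij}=0$.

### 2.4 Scalar emission

For $w\le5$ the scalar obeys $\partial_\mu(\sqrt{-g}\,g^{\mu\nu}\partial_\nu\phi)=-\chi\sqrt{-g}\,\mathcal G$.

**Weight 4.** The source is the double divergence (9). Integrating by parts in the retarded solution gives

$$
\phi=\frac{\chi}{4\pi\mathcal R}\,\partial_t^2\int\big(\Theta^{00}-2N_i\Theta^{0i}+N_iN_j\Theta^{ij}\big)\big(t-\mathcal R+\mathbf N\cdot\mathbf x,\ \mathbf x\big)\,d^3x. \tag{17}
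$$

The two overall time derivatives remove the lower-order monopole and dipole that power counting alone would allow.

Let $A^{\mu\nu}=\int\Theta^{\mu\nu}d^3x$. From Eq. (10) and $\int\partial_iU_1\partial_jU_2\,d^3x=2\pi m_1m_2(\delta_{ij}-n_in_j)/r$, we obtain

$$
A^{00}=\frac{64\pi m_1m_2}{r},\qquad A^{ij}=\frac{32\pi m_1m_2}{r}\,(\delta_{ij}+n_in_j). \tag{18}
$$

The leading term of Eq. (17) is then Eq. (3). Its monopole and quadrupole both carry a 6PN flux.

The dipole requires the next order in $v$, which exchange symmetry of the two bodies determines. Let $\mathbf z=(\mathbf y_1+\mathbf y_2)/2$. The first moments of $\Theta^{00}$ and $\Theta^{ij}$ about $\mathbf z$ are proportional to $m_1m_2$ and odd in $\mathbf n$, so they vanish.

Likewise, $A^{0i}$ is linear in the velocities, with coefficients even in $\mathbf n$, so it depends on them only through $\dot{\mathbf z}$. We may thus compute it by boosting the static configuration, under which $\Theta^{\mu\nu}$ is a Lorentz tensor. Altogether,

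$$
\int x^k\Theta^{00}=z^kA^{00},\qquad \int x^k\Theta^{ij}=z^kA^{ij},\qquad A^{0i}=\dot z^iA^{00}+\dot z^jA^{ij}. \tag{19}
$$

**Weight 5.** By the table, only the static monopole and dipole can reach the orders of interest. Static propagation is unmodified, since $\sqrt{-g}\,g^{ij}=\delta^{ij}+O(U^2)$. The second-order metric enters at this weight only through the double divergence (9), whose static monopole and dipole vanish. We may therefore use any convenient completion of the linear metric, and we choose

$$
ds^2=-e^{-2U}dt^2+e^{2U}d\mathbf x^2 .
$$

For a static metric with lapse $\mathcal N$, the Kronecker-delta expression reduces to $\mathcal G=8\bar G^{ij}\bar\nabla_i\bar\nabla_j\mathcal N/\mathcal N$, where bars refer to the spatial metric. Here $\bar G_{ij}=-\partial_{ij}U+\partial_iU\partial_jU+\delta_{ij}\nabla^2U$. The spatial Bianchi identity then gives

$$
\sqrt{-g}\,\mathcal G=-8\,\partial_i\partial_j\Big\{e^{-2U}\big[\partial_iU\partial_jU-\delta_{ij}(\nabla U)^2\big]\Big\}-8\,\partial_i\Big\{e^{-2U}\partial_iU\,(\nabla U)^2\Big\}. \tag{20}
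$$

The monopole of Eq. (20) vanishes, so there is no further 6PN flux. This completes the proof of (a).

The dipole of Eq. (20), at cubic order, is $P^k=8\int\partial_kU(\nabla U)^2d^3x$. After integration by parts, its $m_1^2m_2$ term is $-16\int U_2\,\partial_k(\nabla U_1)^2d^3x$. Equation (12) with $p=-3$ and $\ell=1$ yields

$$
P^k=64\pi\,m_1m_2(m_1-m_2)\,\frac{n^k}{r^3}. \tag{21}
$$

It contributes $\chi\,\mathbf N\cdot\dot{\mathbf P}/(4\pi\mathcal R)$ to the wave. As a check, a uniform external field changes $P^k$ by $8\int[g_k(\nabla U)^2+2g_j\partial_jU\partial_kU]\,d^3x$. This equals $-\Gamma^k_{\mu\nu}A^{\mu\nu}$, as required to make the coupling $A^{\mu\nu}\partial_\mu\partial_\nu\phi$ covariant.

We now insert Eq. (19) into Eq. (17) and add the contribution of $\mathbf P$. The dipole part of $N_iN_jN_k$ is $(\delta_{ij}N_k+\delta_{ik}N_j+\delta_{jk}N_i)/5$, so

$$
D^k=\frac{\chi}{4\pi}\Big\{-2\dot A^{0k}+\frac{d^2}{dt^2}\Big[z^kA^{00}+\tfrac15\big(z^kA^{jj}+2z^jA^{jk}\big)\Big]+P^k\Big\}. \tag{22}
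$$

In the center-of-mass frame $\mathbf z=-\Delta\,r\mathbf n/2$. Then

$$
A^{0k}=-16\pi m_1m_2\Delta\,\big(3\dot n^k+4\dot r\,n^k/r\big),
$$

and the square bracket in Eq. (22) equals $-(288\pi/5)\,m_1m_2\Delta\,n^k$. Substitution gives Eq. (4), proving (b).

### 2.5 Circular orbits

Set $\epsilon=\frac{32}{7}(4-\eta)\zeta v^{12}$. From Eq. (2), Kepler's law becomes $\Omega^2r^3=M(1+7\epsilon)$. At fixed frequency,

$$
\frac{\delta r}{r}=\frac73\,\epsilon,\qquad \frac{\delta E}{E_N}=-\frac{22}{3}\,\epsilon .
$$

Since $\delta I_{ij}=0$, the tensor flux is still proportional to $r^4\Omega^6$, and its fractional change is $28\epsilon/3$.

The scalar flux is $(\mathcal R^2/16\pi)\oint\dot\phi^2\,d^2N$. For Eq. (3) it equals

$$
F_\phi=\frac{1024}{15}\frac{\chi^2m_1^2m_2^2\Omega^6}{r^2}=\frac{32}{3}\,\zeta v^{12}F_N .
$$

These results give Eqs. (5).

By energy balance, $1/\dot\Omega=-(dE/d\Omega)/F$. Its fractional change is

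$$
7\,\frac{\delta E}{E_N}-\frac{\delta F}{F_N}=-\frac{32}{3}(105-26\eta)\,\zeta v^{12}.
$$

In the stationary-phase approximation, $d^2\Psi/d\Omega^2=2/\dot\Omega$. A relative correction proportional to $v^q$ in $1/\dot\Omega$ therefore enters $\Psi/\Psi_N$ with a factor $40/[(q-5)(q-8)]$. For $q=12$ this factor is $10/7$, which gives Eq. (6).

Finally, $\ddot{\mathbf n}=-M\mathbf n/r^3$ reduces Eq. (4) to $\mathbf D=\frac{32}{5}\chi m_1m_2M\Delta\,\mathbf n/r^3$. The dipole flux $\ddot{\mathbf D}^2/12$ is then Eq. (7). This proves (c).

## 3. Discussion

The vanishing of stellar charges removes much more than the −1PN dipole. For nonspinning stars, the first non-tidal correction to the flux appears seven PN orders later, and the dipole itself eight orders later. In the parametrization of Ref. [1], Eq. (7) corresponds to

$$
B_{\rm eff}=\frac8{15}\,\Delta^2\zeta v^{16}.
$$

For a binary pulsar with $v\simeq2\times10^{-3}$, even the total flux correction (5) is only about $10^{-30}\zeta$. Pulsar timing cannot probe it.

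Interferometers reach much higher velocities. In the convention of Refs. [3,5], $\chi^2=16\pi\alpha^2$, and Ref. [14] finds $\sqrt{|\alpha|}\lesssim1.2$ km from binaries containing black holes. For two $1.4M_\odot$ stars and $\sqrt{|\alpha|}=1$ km, Eq. (6) gives $\delta\Psi\simeq-0.02$ rad at 1 kHz. This is consistent with the small dephasing reported in Ref. [8].

The 6PN term has the same frequency dependence as the next-to-leading tidal terms. The Love numbers themselves also depend on the couplings [15], so they can shift the 5PN phase in a way that is hard to separate from the equation of state. Our result implies that this shift is the only imprint of these theories on the inspiral below 6PN order.

Spinning stars are outside our assumptions, because they can carry scalar quadrupoles that interact at 4PN order [4]. So are cosmological scalar gradients and screening radii comparable to the orbit. Equation (7) gives the dipole channel only; we have not computed the other 7PN terms in the flux. Within these limits, black holes and stars are separated by eight PN orders in dipole emission. This explains quantitatively why binaries containing a black hole are the natural tests of shift-symmetric gravity.

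## References

[1] E. Barausse, *Testing the strong equivalence principle with gravitational-wave observations of binary black holes*, proceedings of the 3rd International Symposium on "Quest for the Origin of Particles and the Universe" (2017).

[2] E. Barausse and K. Yagi, Phys. Rev. Lett. 115, 211105 (2015), arXiv:1509.04539.

[3] K. Yagi, L. C. Stein, N. Yunes and T. Tanaka, Phys. Rev. D 85, 064022 (2012), arXiv:1110.5950.

[4] K. Yagi, L. C. Stein and N. Yunes, Phys. Rev. D 93, 024010 (2016), arXiv:1510.02152.

[5] A. Saffer, H. O. Silva and N. Yunes, Phys. Rev. D 100, 044030 (2019), arXiv:1903.07779.

[6] A. Falkowski and P. Marinellis, arXiv:2407.16457.

[7] G. L. Almeida, Y. Du, Z. Liu and H. Wang, arXiv:2602.08876.

[8] W. E. East and F. Pretorius, Phys. Rev. D 106, 104055 (2022), arXiv:2208.09488.

[9] W. D. Goldberger and I. Z. Rothstein, Phys. Rev. D 73, 104029 (2006); W. D. Goldberger and A. Ross, Phys. Rev. D 81, 124015 (2010).

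[10] S. Endlich, V. Gorbenko, J. Huang and L. Senatore, JHEP 09 (2017) 122, arXiv:1704.01590.

[11] T. Damour, in *Gravitational Radiation*, eds. N. Deruelle and T. Piran (North-Holland, 1983).

[12] D. Bini, T. Damour and G. Faye, Phys. Rev. D 85, 124034 (2012).

[13] G. Creci, T. Hinderer and J. Steinhoff, Phys. Rev. D 108, 124073 (2023); Z. Liu and H. Wang, arXiv:2611.30762.

[14] Z. Lyu, N. Jiang and K. Yagi, Phys. Rev. D 105, 064001 (2022).

[15] A. Saffer and K. Yagi, Phys. Rev. D 104, 124052 (2021).
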